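\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}
\newenvironment{proof}
      {\medskip\noindent{\bf Proof.}\hspace{1mm}}
      {\hfill$\Box$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\title{Restricted partition functions via division with remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $p(n,A,M)$ for the number of partitions of $n$ whose parts belong to
$A$ and whose multiplicities belong to $M$. Alon proved, by a probabilistic
argument, that if $1\in A$ and $A$ has $(1+o(1))\log n/\log\log n$ members up
to $n$, then some infinite set $M$ satisfies $0<p(n,A,M)<n^{8+o(1)}$ for all
large $n$. We give a short proof that uses only division with remainder. It
applies to all such sets $A$, defines $M$ by a formula, and represents every
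positive integer. The exponent obtained is $3+o(1)$, and a change of one
parameter lowers it to $2+o(1)$.
\end{abstract}

\section{Introduction}

Given sets $A$ and $M$ of positive integers, $p(n,A,M)$ counts the ways to
write
\begin{equation}
\label{e11}
n=\sum_{a\in A} m_a a, \qquad m_a\in M\cup\{0\}.
\end{equation}
Canfield and Wilf \cite{CW} asked whether this function can be eventually
positive and polynomially bounded when $A$ and $M$ are both infinite.
Ljuji\'c and Nathanson \cite{LN} then posed the problem for two specific sets
of parts.
\vspace{0.3cm}

\noindent
{\bf Question [Ljuji\'c and Nathanson \cite{LN}]}

For $A=\{k!\}_{k\geq 1}$, or for $A=\{k^k\}_{k\geq 1}$, can one find an
infinite set $M$ and a constant $c$ with $0<p(n,A,M)\leq n^c$ for all large
$n$?
\vspace{0.3cm}

\noindent
Alon \cite{Al} answered all of these questions affirmatively. For that of
Canfield and Wilf he gave a short construction with $p(n,A,M)=1$ for all $n$,
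which is recalled in Section 4. Most of his paper is devoted to the following
theorem, which covers both $\{k!\}$ and $\{k^k\}$. Here $[n]=\{1,\ldots,n\}$.

\begin{theo}[Alon \cite{Al}]
\label{t11}
Suppose that the set $A=\{1=a_1<a_2<\cdots\}$ of integers satisfies
\begin{equation}
\label{e12}
|A\cap[n]|=(1+o(1))\frac{\log n}{\log\log n}.
\end{equation}
Then for some infinite set $M$ of positive integers,
$0<p(n,A,M)<n^{8+o(1)}$ for all sufficiently large $n$.
\end{theo}

In Alon's proof $M$ is random. Its size is controlled by the
Chernoff--Hoeffding Inequality. The existence of representations comes from
the Janson Inequality, after a detailed estimate of the correlations between
them.

The closest earlier work is that of Dai and Chen \cite{DC}. By an elementary
induction they obtained an explicit $M$, and the exponent $2+o(1)$, for
$\{k!\}$ and $\{k^k\}$. Their general result, as stated in \cite{Di},
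concerns sets with
\begin{equation}
\label{e13}
c_1(k+1)^{\theta_1}\leq a_{k+1}/a_k\leq c_2(k+1)^{\theta_2}
\end{equation}
for some positive constants $c_1,c_2,\theta_1,\theta_2$. This does not give
Theorem \ref{t11}. For example, the set $\{(j^2)!+i: j\geq 1,\ 0\leq i\leq
2j\}$ satisfies (\ref{e12}) and violates both inequalities in (\ref{e13}).
Ding \cite{Di} recently answered a question from \cite{DC} by a construction
in which the parts are powers of two.

Here we prove Theorem \ref{t11} for all the sets it covers, in the following
stronger form.

\begin{theo}
\label{t12}
Let $A$ be as in Theorem \ref{t11}, and let $M$ be the set defined in
(\ref{e21}) below. Then $M$ is infinite, $p(n,A,M)>0$ for every $n\geq 1$,
and $p(n,A,M)\leq n^{3+o(1)}$.
\end{theo}

The idea is to replace each part $a_k$ by a multiple of it that is close to
$(k!)^2$, and to expand $n$ greedily in terms of these multiples. However
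irregular $A$ is, the multiples grow regularly, so the digits of the expansion
are small. No information about $a_{k+1}/a_k$ is needed.

This rounding step is what the present note adds. Greedy expansions are
classical (see, e.g., \cite{Fr}), the use of an explicit set $M$ together with
an induction is due to Dai and Chen, and the passage from the sparseness of
$M$ to the bound on $p$ is Alon's. The proof relies on no result from these
papers.

Section 2 defines $M$, and Section 3 proves Theorem \ref{t12}. Section 4
contains the improvement to $2+o(1)$ and two further remarks. Logarithms are
to base $2$.

\section{The construction}

For $k\geq 1$, let $w_k$ be the smallest multiple of $a_k$ that is at least
$(k!)^2$. Thus
$$
w_k=d_ka_k, \qquad \mbox{where } d_k=\lceil (k!)^2/a_k\rceil ,
$$
and $w_1=1$. Define
\begin{equation}
\label{e21}
M=\bigcup_{k\geq 1}M_k, \qquad
M_k=\{\,c\,d_k~:~ c=1,2,\ldots,\lceil w_{k+1}/w_k\rceil\,\}.
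\end{equation}

\section{The proof of Theorem \ref{t12}}

\subsection{Polynomial growth}

\begin{lemma}
\label{l31}
The set $M$ is infinite, and $|M\cap[n]|=O(\log^3 n)$.
\end{lemma}

\begin{proof}
The integer $x=\lfloor (k!)^2/2^k\rfloor$ satisfies
$\log x=(2+o(1))k\log k$, so by (\ref{e12}) there are $(2+o(1))k$ members of
$A$ in $[x]$. Hence there is a $k_0$ such that $a_k\leq (k!)^2/2^k$ for all
$k\geq k_0$. For these $k$ we get
$$
d_k\geq 2^k \qquad\mbox{and}\qquad
w_{k+1}<((k+1)!)^2+a_{k+1}\leq 2((k+1)!)^2\leq 2(k+1)^2w_k .
$$
So $M_k$ has at most $2(k+1)^2$ members, and the smallest of them is
$d_k\geq 2^k$. Therefore $M$ is infinite, and
$$
|M\cap[n]|\leq \sum_{k<k_0}|M_k|+\sum_{k\leq\log n}2(k+1)^2=O(\log^3 n).
$$
\end{proof}

\begin{coro}
\label{c32}
$p(n,A,M)\leq n^{3+o(1)}$.
\end{coro}

\begin{proof}
In (\ref{e11}) only parts $a\leq n$ can occur, and no multiplicity exceeds
$n$. By Lemma \ref{l31} and (\ref{e12}),
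$$
p(n,A,M)\leq(|M\cap[n]|+1)^{|A\cap[n]|}
\leq(\log n)^{(3+o(1))\log n/\log\log n}=n^{3+o(1)}.
$$
\end{proof}

\subsection{Representing all integers}

\begin{lemma}
\label{l33}
For every $k\geq 1$, each integer $n$ with $0\leq n<w_k$ can be written as
$\sum_{j<k}m_ja_j$ with all $m_j\in M\cup\{0\}$.
\end{lemma}

\begin{proof}
Use induction on $k$. For $k=1$ we have $n=0$, which is the empty sum. Assume
the assertion for $k$, and let $0\leq n<w_{k+1}$. Divide with remainder:
$$
n=cw_k+r=(cd_k)a_k+r, \qquad 0\leq r<w_k .
$$
Since $0\leq c<w_{k+1}/w_k$, the number $m_k=cd_k$ lies in $M_k\cup\{0\}$.
The induction hypothesis, applied to $r$, supplies $m_1,\ldots,m_{k-1}$.
\end{proof}

As $w_k\geq(k!)^2$ tends to infinity, Lemma \ref{l33} gives $p(n,A,M)>0$ for
every $n\geq 1$. Together with Lemma \ref{l31} and Corollary \ref{c32} this
proves Theorem \ref{t12}, and hence Theorem \ref{t11}.

\section{Concluding Remarks}

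\begin{itemize}
\item
The exponent $2+o(1)$ of Dai and Chen holds for every set $A$ in Theorem
\ref{t11}. Taking $n=a_j$ in (\ref{e12}) gives
$\log a_j=(1+o(1))j\log j$. Hence the numbers
$$
t_k=\sup_{j\geq\max(k,2)}\frac{\log a_j}{\log j!}
$$
are finite, non-increasing, and tend to $1$. In Section 2 replace $(k!)^2$ by
$b_k=2^{k-1}(k!)^{t_k}$. We still have $w_1=1$ and $w_k\to\infty$, so every
positive integer is represented as before. Since $b_k\geq 2^{k-1}a_k$, we have
$$
d_k\geq 2^{k-1} \qquad\mbox{and}\qquad
\frac{w_{k+1}}{w_k}\leq\frac{2b_{k+1}}{b_k}\leq 4(k+1)^{t_k}=k^{1+o(1)}.
$$
Thus $M$ is infinite and $|M\cap[n]|\leq(\log n)^{2+o(1)}$. The count in
Corollary \ref{c32} now yields $p(n,A,M)\leq n^{2+o(1)}$.

\item
Alon notes that one set $M$ can serve any finite family of sets $A$ as in
Theorem \ref{t11}. In fact the single set
$$
M^*=\{c\,2^j: j\geq 1,\ 1\leq c\leq j^2\}\cup
\{2^j+r: j\geq 1,\ 0\leq r\leq j\}
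$$
serves all of them. It has $O(\log^3 n)$ members in $[n]$, so
$p(n,A,M^*)\leq n^{3+o(1)}$. As in Lemma \ref{l31}, there is a $k_0\geq 3$
such that $a_k\leq(k!)^2/4^k$ for all $k\geq k_0$. For these $k$ choose the
integer $j_k$ so that $u_k=2^{j_k}a_k$ lies in $[(k!)^2,2(k!)^2)$. Then
$j_k\geq 2k$, and so $u_{k+1}/u_k<2(k+1)^2\leq j_k^2$. Put $s=u_{k_0}$. For
any $n\geq 2^s$, repeated division with remainder gives
$$
n-2^s=r+\sum_{k\geq k_0}c_ku_k, \qquad 0\leq c_k\leq j_k^2,\quad 0\leq r<s.
$$
This represents $n$ with multiplicity $2^s+r$ for the part $1$ and
multiplicity $c_k2^{j_k}$ for the part $a_k$, $k\geq k_0$.

\item
For completeness we recall the other theorem of \cite{Al}: there are infinite
sets $A$ and $M$ with $p(n,A,M)=1$ for all $n$. The construction is Alon's.
Let $D$ consist of the non-negative integers whose base $4$ digits are all $0$
or $1$, and let $E=\{2d:d\in D\}$. Every non-negative integer is uniquely of
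the form $d+e$ with $d\in D$ and $e\in E$. Take $A=\{2^d:d\in D\}$, and let
$M$ consist of the nonempty finite sums of distinct powers $2^e$ with
$e\in E$. Then
$$
1+\sum_{n\geq 1}p(n,A,M)x^n=\prod_{d\in D}\prod_{e\in E}(1+x^{2^{d+e}})
=\prod_{i\geq 0}(1+x^{2^i})=\frac{1}{1-x}.
$$
\end{itemize}

\end{document}
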